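\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sam}{\mathsf{sam}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\exo}{\mathrm{ex}^{=1}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\dist}{\mathrm{dist}}
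\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\free}{\cG^{H\textup{-free}}_{n}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sP}{\mathsf{P}}

\title{Optimal Testing of Subgraph-Freeness for Edge Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fei showed that testing triangle-freeness and square-freeness of edge distributions takes $n^{4/3\pm o(1)}$ and $n^{9/8\pm o(1)}$ samples. We characterize the sample complexity of testing $H$-freeness up to a constant factor, in both $n$ and $\varepsilon$, for every fixed graph $H$. The tester that looks for a copy of $H$ among its samples is always optimal, even against testers with two-sided error. If $H$ has $t$ edges, it needs $O(\ex(n,H)^{1-1/t}/\varepsilon)$ samples. This proves a conjecture of Fei and answers one of Fei's open problems. For constant $\varepsilon$, the complexity for triangles is $o(n^{4/3})$, and the complexity for squares is $o(n^{9/8})$ if and only if Solymosi's conjecture on $4$-cycles holds.

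The main tool is a moment-matching construction that works at many scales at once and so avoids the usual logarithmic loss. It applies to every property whose minimal violations have bounded size.
\end{abstract}

\tableofcontents

\section{Introduction}

An \emph{edge distribution} is a probability distribution over $\binom{[n]}{2}$, and its support is a graph on $[n]$. Fei \cite{Fei26} asked how many samples are needed to test properties of this graph. The main theorem of \cite{Fei26} gives the answers $\Theta(n)$ for bipartiteness, $n^{4/3\pm o(1)}$ for triangle-freeness and $n^{9/8\pm o(1)}$ for square-freeness. In the last two results the upper and lower bounds differ by a factor $\exp(O(\sqrt{\log n}))$, and in all three they differ by a factor $1/\varepsilon$, where $\varepsilon$ is the proximity parameter. The proofs are specific to the forbidden graph.

We treat all forbidden graphs at once, and lose only a constant factor. Let $\ex(n,H)$ be the Tur\'an number of $H$. Following \cite{Fei26}, let $\exo(n,H)$ be the largest number of edges in an $n$-vertex graph each of whose edges lies in exactly one copy of $H$.

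\begin{theorem}[Informal]
Let $H$ be any graph with $t\ge2$ edges. Searching the samples for a copy of $H$ is an optimal test of $H$-freeness, up to a constant factor. Its sample complexity is $\Omega(\exo(n,H)^{1-1/t})$ and $O(\ex(n,H)^{1-1/t})$. For triangles it is $o(n^{4/3})$. For squares it is $o(n^{9/8})$ if and only if $\exo(n,C_4)=o(n^{3/2})$.
\end{theorem}

\subsection{Distribution-Free Testing of Functions}

We work in the same model as \cite{Fei26}. Subsets of a finite domain $\Lambda$ are identified with their indicator functions.

\begin{definition}[\cite{GGR98}]
Let $\cH\subseteq\{0,1\}^\Lambda$ be nonempty. A pair $(f,\mu)$, consisting of a function $f:\Lambda\to\{0,1\}$ and a distribution $\mu$ over $\Lambda$, is \emph{$\varepsilon$-far} from $\cH$ if $\mu(\{f\ne h\})\ge\varepsilon$ for every $h\in\cH$. A tester receives $m$ pairs $(e,f(e))$, with the points $e$ drawn independently from $\mu$. It must accept with probability at least $2/3$ if $f\in\cH$, and reject with probability at least $2/3$ if $(f,\mu)$ is $\varepsilon$-far. We write $\sam(\cH,\varepsilon)$ for the least $m$ for which a tester exists.

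The \emph{canonical tester} accepts exactly when some $h\in\cH$ agrees with all the labeled samples. We write $\sam_1(\cH,\varepsilon)$ for the least $m$ for which it meets these requirements.
\end{definition}

Clearly $\sam\le\sam_1$, and the canonical tester has one-sided error. For downward-closed $\cH$ and constant $\varepsilon$, the quantity $\sam(\cH,\varepsilon)$ is within a constant factor of the number of unlabeled samples needed to test whether $\supp(\mu)\in\cH$ \cite[Proposition 1.4]{Fei26}.

Throughout, $H$ is a fixed graph without isolated vertices, and $n$ is sufficiently large in terms of $H$. A \emph{copy} of $H$ is a subset of $\binom{[n]}{2}$ forming a graph isomorphic to $H$, and $\free$ is the family of edge sets containing no copy. Our answer is expressed by the following extremal quantities.

\begin{definition}\label{def:graph}
Let $x$ be a nonnegative weighting of $\binom{[n]}{2}$. Write $x^T=\prod_{e\in T}x_e$, and let $\dist(x)$ be the least weight of an edge set meeting every copy of $H$. A \emph{cover} is a family $\cC$ of nonempty edge sets such that every copy of $H$ contains a member of $\cC$. Define
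\begin{align*}
\Psi(n,H)&=\sup\Big\{\dist(x)\;\Big|\;\textstyle\sum_{T\in\cC}x^T\le1\text{ for some cover }\cC\Big\},\\
\Gamma(n,H)&=\sup\Big\{\dist(x)\;\Big|\;\textstyle\sum_{S\text{ a copy of }H}x^S\le1\Big\}.
\end{align*}
\end{definition}

The copies themselves form a cover, so $\Gamma\le\Psi$. If $H$ has $t$ edges, then $\Gamma(n,H)$ is the best constant in the weighted removal inequality $\dist(x)\le\Gamma(n,H)\,(\sum_Sx^S)^{1/t}$.

\begin{theorem}\label{thm:main}
Let $H$ have $t\ge2$ edges. For all $\varepsilon\in(0,\frac{2}{5t}]$, both $\sam(\free,\varepsilon)$ and $\sam_1(\free,\varepsilon)$ are $\Theta(\Psi(n,H)/\varepsilon)$. The upper bound holds for all $\varepsilon\in(0,1)$. Moreover,
\begin{equation}\label{eq:sandwich}
\Omega\big(\exo(n,H)^{1-1/t}\big)\le\Gamma(n,H)\le\Psi(n,H)\le O\big(\ex(n,H)^{1-1/t}\big).
\end{equation}
The implied constants depend only on $t$.
\end{theorem}

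Conjecture 8.1 of \cite{Fei26} states that for each connected $H$ with at least two edges, $O_\varepsilon(\ex(n,H)^{1-c})$ samples suffice for some $c>0$. Theorem~\ref{thm:main} proves this with $c=1/t$. Problem 8.2 of \cite{Fei26} asks whether two-sided error helps substantially for some $H$. The answer is no: in the stated range of $\varepsilon$ it saves at most a constant factor.

For the bipartite, triangle-free and square-free families we obtain the following sharpening of \cite[Theorem 1.5]{Fei26}.

\begin{theorem}\label{thm:three}
For all $\varepsilon\in(0,\frac1{10}]$,
\[
\sam(\cG_n^{\mathrm{bip}},\varepsilon)=\Theta\Big(\frac n\varepsilon\Big),\qquad
\sam(\cG_n^{\mathrm{tri}},\varepsilon)=\Theta\Big(\frac{\Gamma(n,C_3)}\varepsilon\Big),\qquad
\sam(\cG_n^{\mathrm{squ}},\varepsilon)=\Theta\Big(\frac{\Gamma(n,C_4)}\varepsilon\Big).
\]
Furthermore, with $\delta_3=\exo(n,C_3)/n^2$ and $\delta_4=\exo(n,C_4)/n^{3/2}$,
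\begin{align}
\Omega\big(\delta_3^{2/3}\,n^{4/3}\big)&\le\Gamma(n,C_3)\le O\big(\delta_3^{1/3}\,n^{4/3}\big),\label{eq:tri}\\
\Omega\big(\delta_4^{3/4}\,n^{9/8}\big)&\le\Gamma(n,C_4)\le O\big(\delta_4^{1/4}\,n^{9/8}\big).\label{eq:squ}
\end{align}
\end{theorem}

The triangle removal lemma \cite{RS78} gives $\delta_3\to0$, so the upper bound $O(n^{4/3}/\varepsilon)$ of \cite{Fei26} is not tight. Solymosi \cite{Sol11} conjectured that $\delta_4\to0$, and Verstra\"ete \cite{Ver16} conjectured that $\delta_4=\Theta(1)$. By \eqref{eq:squ}, the upper bound $O(n^{9/8}/\varepsilon)$ of \cite{Fei26} is tight exactly when Verstra\"ete is right.

\begin{remark}
We do not find closed forms for $\Gamma(n,C_3)$ and $\Gamma(n,C_4)$. By \eqref{eq:tri} and \eqref{eq:squ}, doing so would determine $\delta_3$ and $\delta_4$ up to a constant power. The first is the Ruzsa--Szemer\'edi problem, and the second would decide between the two conjectures above. Both problems remain open.
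\end{remark}

\subsection{Additional Results}

For many graphs $H$, Theorem~\ref{thm:main} gives the exponent explicitly. A graph is a \emph{core} if every homomorphism from it to itself is an automorphism. Cliques and odd cycles are cores.

\begin{theorem}\label{thm:cores}
Let $H$ be a $2$-connected core with $t\ge3$ edges. For $\varepsilon\in(0,\frac2{5t}]$ we have $\sam(\free,\varepsilon)=\Theta(\Gamma(n,H)/\varepsilon)$, and
\[
n^{2-2/t}\exp\big(-O(\sqrt{\log n})\big)\le\Gamma(n,H)\le n^{2-2/t}\,2^{-\Omega(\log^*n)}.
\]
\end{theorem}

When $\exo(n,H)=\Theta(\ex(n,H))$, the two ends of \eqref{eq:sandwich} meet. For trees this gives $\Theta(n^{1-1/t}/\varepsilon)$, sharpening \cite[Theorem 1.8]{Fei26}. For the graphs of Timmons and Verstra\"ete \cite{TV15}, where both extremal numbers are $\Theta(n^{3/2})$, it gives $\Theta(n^{3(t-1)/(2t)}/\varepsilon)$. In general neither end of \eqref{eq:sandwich} has the right exponent (Remark~\ref{rem:paw}).

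The optimality of the canonical tester and the upper bound in \eqref{eq:sandwich} are not specific to graphs. They hold for every class whose minimal violations have bounded size, with the VC dimension in place of the Tur\'an number (Theorem~\ref{thm:general}).

\subsection{Related Work}

The closest work is \cite{Fei26}. For general $H$ it gives the upper bound $O(n^{2-2/t}/\varepsilon)$, using a birthday-paradox lemma of Chen, Fei and Patel \cite{CFP24}. It treats squares and trees by separate arguments. For constant $\varepsilon$ it also proves the lower bounds on $\sam$ that correspond to the left sides of \eqref{eq:tri} and \eqref{eq:squ}. That proof uses $2$-lifts, and, as noted there, does not extend to $C_6$.

Goldreich and Ron \cite{GR16} showed that in this model a two-sided tester with $q$ samples yields a one-sided tester with $\widetilde O(q^2)$ samples; see also \cite[Section 8]{BFH21}. Beretta, Harms and Koch \cite{BHK25} asked for which classes the canonical tester is optimal, and proved that it is for juntas. Chen, Ferreira Pinto Jr., Harms, Patel and Servedio \cite{CFHPS26} proved the same for halfspaces. It is not optimal for functions with at most $k$ ones, where two-sided error saves a factor $\log k$ \cite{FH25}. So some hypothesis on the class is needed in Theorem~\ref{thm:general}.

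We use several known ideas. Covers come from the Kahn--Kalai conjecture \cite{KK07}, and Lemma~\ref{lem:fragment} is a one-round form of the minimal fragment argument of Park and Pham \cite{PP24}, which builds on \cite{ALWZ21}. Fractional matchings of violations are used in \cite{CFP24,Fei26}. Moment matching is the standard source of lower bounds for support size \cite{RRSS09,VV11,WY19}, and those bounds were carried over to distribution-free testing in \cite{BFH21}. The main new ingredient is the construction in Section~\ref{sec:hiding}.

\section{Technical Overview}

\subsection{General Framework}

Fix a nonempty class $\cH\subseteq\{0,1\}^\Lambda$. As in \cite{DR11,Fei26}, a set $S\subseteq\Lambda$ is an \emph{$f$-violation} if no $h\in\cH$ agrees with $f$ on $S$. Otherwise we call $S$ \emph{consistent}. The \emph{rank} of $\cH$ is the largest size of a minimal $f$-violation, over all $f$. In learning theory it is called the dual Helly number \cite{BHMZ20}.

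\begin{definition}\label{def:general}
For a weight vector $x\in\bR_{\ge0}^\Lambda$, let $\dist_f(x)=\min_{h\in\cH}\sum_{e:f(e)\ne h(e)}x_e$. An \emph{$f$-cover} is a family $\cC$ of nonempty subsets of $\Lambda$ such that every $f$-violation contains a member of $\cC$. For any family $\cC$, put $\cost(\cC,x)=\sum_{T\in\cC}x^T$. Define
\[
\Psi(\cH)=\sup\big\{\dist_f(x)\;\big|\;f\in\{0,1\}^\Lambda,\ x\in\bR_{\ge0}^\Lambda,\ \cost(\cC,x)\le1\text{ for some $f$-cover }\cC\big\}.
\]
\end{definition}

\begin{theorem}\label{thm:general}
Suppose that $|\Lambda|\ge2$, that $\emptyset\ne\cH\ne\{0,1\}^\Lambda$, and that $\cH$ has rank at most $t$. Then, with constants depending only on $t$:
\begin{enumerate}[label=(\arabic*)]
\item $\sam_1(\cH,\varepsilon)=O(\Psi(\cH)/\varepsilon)$ for all $\varepsilon\in(0,1)$;
\item $\Psi(\cH)=O(d^{1-1/t})$ if $\cH$ has VC dimension at most $d$, where $d\ge1$;
\item $\sam(\cH,\varepsilon)=\Omega(\Psi(\cH)/\varepsilon)$ for all $\varepsilon\in(0,\frac2{5t}]$.
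\end{enumerate}
\end{theorem}

Think of $x_e$ as the expected number of times that $e$ is sampled. For (1), we show that if the sample is often consistent, then there is a cover of bounded cost. For (2), take a sample $K$ times larger. By the cover, it can be made consistent by deleting $O(K^t)$ points. By uniform convergence, a sample of size $\Theta(d)$ requires $\Omega(d)$ deletions. Hence $K=\Omega(d^{1/t})$ at that size.

Part (3) is the main step. A natural way to imitate $x$ by a consistent input is to draw a set of about $K|x|$ points from $x$, and give each the weight $1/K$. This set is usually consistent if $K$ is a constant and the cover is cheap enough. But then the tester sees too many repeated samples. Moment matching hides the repetitions, but only if $K$ grows with the number of points to be hidden, and then the set contains violations.

We resolve this by using many values of $K$. We start with a very large one, and fix the weights of all points that lie in no member of the cover contained in the set. Only $O(K^t)$ points remain in expectation, however large $|x|$ is. We subsample these to a smaller $K$ and repeat. At each scale the weights come from a Gauss quadrature rule for one fixed measure, so a sampled point looks almost the same at every scale. The error per point decays faster than any power of $K$, and the total error is a convergent series.

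\subsection{Applying the Framework to Graph Problems}

The class $\free$ has rank $t$ and VC dimension $\ex(n,H)$, so Theorem~\ref{thm:main} follows quickly. For Theorems~\ref{thm:three} and~\ref{thm:cores}, we take a nearly extremal weighting for $\Psi(n,H)$ and remove its light edges. The members of the cover that have fewer than $t$ edges can then be destroyed cheaply, which shows that $\Psi=O(\Gamma)$. Finally we sample copies of $H$ from a fractional matching and delete conflicts. This produces a dense graph in which every edge lies in exactly one copy.

\section{Preliminaries}

In Sections~\ref{sec:notation}--\ref{sec:lower}, the class $\cH$ is as in Theorem~\ref{thm:general}.

\subsection{General Notation}\label{sec:notation}

\paragraph{Weights.} We write $x(A)=\sum_{e\in A}x_e$ and $|x|=x(\Lambda)$, and $1_A$ is the indicator vector of $A$. Inequalities between vectors are coordinatewise. A set meets every $f$-violation exactly when its complement is consistent. So $\dist_f(x)$ is the least weight of a set meeting every minimal $f$-violation.

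\paragraph{Covers.} Members of an $f$-cover that lie in no minimal $f$-violation can be discarded. We therefore assume that all members have size at most $t$. For such a family,
\begin{equation}\label{eq:scale}
\cost(\cC,Kx)\le\max\{K,K^t\}\cdot\cost(\cC,x)\qquad(K>0).
\end{equation}
Also $\Psi(\cH)\ge1$. Indeed, take $f\notin\cH$, a minimal $f$-violation $S$, the vector $x=1_S$, and the cover consisting of $S$ and the singletons outside $S$.

\paragraph{Poisson sampling.} The random vector $\Poi(x)\in\bN^\Lambda$ has independent Poisson coordinates with means $x_e$. Given that its sum is $k$, it is the count vector of $k$ independent samples from $x/|x|$. If $W$ is a random weight vector, $\Poi(W)$ is obtained by first drawing $W$.

\subsection{Two Basic Lemmas}

\begin{lemma}\label{lem:hit}
Let $\cC$ be a family of nonempty sets of size at most $t$, and let $N\in\bN^\Lambda$. Let $U$ be the union of the members of $\cC$ contained in $\supp(N)$. Then $N(U)\le t\cdot\cost(\cC,N)$. If $\cC$ is an $f$-cover, then $\dist_f(N)\le t\cdot\cost(\cC,N)$.
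\end{lemma}

\begin{proof}
If $T\subseteq\supp(N)$, then $N_e\le N^T$ for each $e\in T$, so $N(T)\le tN^T$. Summing over $T$ gives the first claim. The set $\supp(N)\setminus U$ contains no member of $\cC$, so it is consistent if $\cC$ is an $f$-cover. This gives the second.
\end{proof}

The next lemma is from \cite{CFP24}; see also \cite[Lemma 5.2]{Fei26}.

\begin{lemma}\label{lem:matching}
For any $f$ and $x$ there are numbers $\lambda_S\ge0$, indexed by the minimal $f$-violations, such that $a=\sum_S\lambda_S$ and $x'=\sum_S\lambda_S1_S$ satisfy
\[
x'\le x,\qquad a\ge\dist_f(x)/t,\qquad a\le\dist_f(x')\le|x'|\le ta.
\]
\end{lemma}

\begin{proof}
Maximize $a$ subject to $x'\le x$. The set $A=\{e\mid x'_e=x_e\}$ meets every minimal violation $S$, since otherwise $\lambda_S$ could be increased. Hence $\dist_f(x)\le x'(A)\le|x'|\le ta$. Any set meeting every minimal violation has $x'$-weight at least $a$.
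\end{proof}

\section{Upper Bounds}

\subsection{The Canonical Tester}

\begin{lemma}\label{lem:fragment}
Let $X=\supp(\Poi(x))$. If $X$ is consistent with probability $p>0$, then some $f$-cover $\cC$ has $\cost(\cC,x)\le2^t/p$.
\end{lemma}

\begin{proof}
For a consistent set $A$, let $\cC_A$ be the family of inclusion-minimal sets $T\subseteq\Lambda\setminus A$ such that $A\cup T$ is a violation. These sets are nonempty. For any violation $S$, the set $A\cup(S\setminus A)$ is a violation, so $S$ contains a member of $\cC_A$. Thus $\cC_A$ is an $f$-cover.

The events $\{e\in X\}$ are independent, and $\bP[e\in X]/\bP[e\notin X]=\exp(x_e)-1\ge x_e$. Hence $\bP[X=A]\,x^T\le\bP[X=A\cup T]$ for $T\in\cC_A$.

For each violation $V$, fix a minimal violation $S_V\subseteq V$. Suppose that $T\in\cC_A$ and $A\cup T=V$. Then $A\cup(T\cap S_V)$ contains $S_V$, so $T\subseteq S_V$ by minimality. Since $A=V\setminus T$, each $V$ arises from at most $2^t$ pairs $(A,T)$. Therefore
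\[
\sum_{A\text{ consistent}}\bP[X=A]\cdot\cost(\cC_A,x)\le2^t\sum_V\bP[X=V]\le2^t.
\]
The probabilities on the left add up to $p$, so some $\cC_A$ has cost at most $2^t/p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(1)]
Let $(f,\mu)$ be $\varepsilon$-far, let $s=6\cdot2^t\Psi(\cH)/\varepsilon$, and let $p$ be the probability that $\supp(\Poi(s\mu))$ is consistent. If $p>0$, then by Lemma~\ref{lem:fragment} and \eqref{eq:scale}, the vector $2^{-t}ps\mu$ has a cover of cost at most $1$. So $2^{-t}ps\varepsilon\le\Psi(\cH)$, that is, $p\le1/6$. By Markov's inequality, a Poisson variable of mean $s$ exceeds $m=\lceil6s\rceil$ with probability at most $1/6$. Hence $m$ samples form a consistent set with probability at most $1/3$.
\end{proof}

\subsection{The Bound in Terms of VC Dimension}

We use the uniform convergence theorem \cite[Theorem 6.8]{SB14} in the following form. For each $\eta>0$ there is $C(\eta)$ such that, for any set family of VC dimension at most $d$ with $d\ge1$, and any $k\ge C(\eta)d$, with probability at least $1/2$ the frequency of every set in $k$ independent samples is within $\eta$ of its probability.

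\begin{proof}[Proof of Theorem~\ref{thm:general}(2)]
Let $\cC$ be an $f$-cover with $\cost(\cC,x)\le1$, and assume $\dist_f(x)>0$. Take $a$ and $x'$ from Lemma~\ref{lem:matching}. The distribution $\mu=x'/|x'|$ has $\dist_f(\mu)\ge1/t$. Let
\[
k=\big\lceil\max\{8t^2,\,C(1/(2t))\}\cdot d\big\rceil,
\]
and let $N$ be the count vector of $k$ samples from $\mu$.

The sets $\{f\ne h\}$, for $h\in\cH$, form a family with the same VC dimension as $\cH$. So $\dist_f(N)\ge k/(2t)$ with probability at least $1/2$. On the other hand, with $K=k/|x'|$,
\[
\bE[N^T]=k(k-1)\cdots(k-|T|+1)\,\mu^T\le(Kx')^T.
\]
By Lemma~\ref{lem:hit} and \eqref{eq:scale},
\[
\frac{k}{4t}\le\bE[\dist_f(N)]\le t\max\{K,K^t\}.
\]
As $k\ge8t^2$, this forces $K>1$ and $K\ge(k/(4t^2))^{1/t}$. Hence $\dist_f(x)\le ta\le t|x'|=tk/K=O(d^{1-1/t})$.
\end{proof}

\section{Lower Bound for Two-Sided Testers}\label{sec:lower}

The goal of this section is to prove Theorem~\ref{thm:general}(3). It rests on the following statement.

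\begin{proposition}\label{prop:hiding}
For each $t$ there is $\beta_t\ge1$ with the following property. Let $\cC$ be a family of nonempty subsets of $\Lambda$ of size at most $t$, and let $\cost(\cC,x)\le\kappa$, where $\kappa>0$. Then there are random weight vectors $Y$ and $Z$ such that:
\begin{enumerate}[label=(\arabic*)]
\item $\supp(Y)$ never contains a member of $\cC$;
\item $Z\ge x/2$ always, and $|Z|$ has mean $|x|$ and variance $|x|/4$;
\item $\dtv(\Poi(Y),\Poi(Z))\le\beta_t\kappa$.
\end{enumerate}
\end{proposition}

\subsection{Moment Matching}

Let $\nu$ be the probability measure on $[0,1]$ with mass $1/2$ at $0$ and density $1/2$ on $(0,1]$. For integers $k,L\ge1$, define
\[
g_k(y)=\frac{y^{k-1}\exp(-y)}{k!},\qquad q_k=\int g_k\,d\nu,\qquad M_L=8L^4,\qquad\eta_L=\sum_{r>2L}\frac{2^r}{r!}.
\]
Here $g_1(0)=1$. Since $\sum_kg_k(y)\le1$, we have $\sum_kq_k\le1$. Let $Q_L$ be the distribution on $\bN$ that gives each $k\ge1$ probability $q_k/M_L$, and gives the remaining probability to $0$.

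\begin{lemma}\label{lem:quadrature}
For each $L\ge1$ there is a distribution $\pi_L$ on $[0,1]$ with the following property. If $R_L$ is the law of a Poisson variable whose mean is drawn from $\pi_L$, then $\dtv(R_L,Q_L)\le\eta_L/M_L$.
\end{lemma}

\begin{proof}
Gauss quadrature \cite[Sections 3.3--3.4]{Sze75} provides a probability measure $\nu_L$, supported on $L$ points of $(0,1)$, with the same moments as $\nu$ up to order $2L-1$. We first show that each of these points $y_0$ is at least $1/M_L$.

Let $P$ be a polynomial of degree $L-1$ vanishing at the other $L-1$ points, and let $I=\int_0^1P(y)^2\,dy$. Both $P^2$ and $yP^2$ have degree at most $2L-1$, so
\begin{equation}\label{eq:node}
\int yP^2\,d\nu=y_0\int P^2\,d\nu.
\end{equation}
The orthonormal Legendre polynomial of degree $j$ on $[0,1]$ is bounded in absolute value by $\sqrt{2j+1}$. By Cauchy--Schwarz, $P^2\le I\sum_{j<L}(2j+1)=L^2I$ on $[0,1]$. Hence $\int P^2\,d\nu\le L^2I$. Also the interval $[0,1/(2L^2)]$ contributes at most $I/2$ to $I$, so
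\[
\int yP^2\,d\nu\ge\frac12\cdot\frac1{2L^2}\cdot\frac I2.
\]
Now \eqref{eq:node} gives $y_0\ge1/(8L^4)$.

Let $\pi_L$ give mass $\nu_L(\{y\})/(M_Ly)$ to each point $y$ in the support of $\nu_L$. These masses add up to at most $1$, and we put the remainder at $0$. Then $R_L(k)=M_L^{-1}\int g_k\,d\nu_L$ for $k\ge1$. In the expansion
\[
g_k(y)=\sum_{i\ge0}\frac{(-1)^i}{i!\,k!}\,y^{k+i-1},
\]
the terms with $k+i\le2L$ have the same integral under $\nu$ and $\nu_L$. All other moments differ by at most $1$. Therefore
\[
\dtv(R_L,Q_L)\le\sum_{k\ge1}|R_L(k)-Q_L(k)|\le\frac1{M_L}\sum_{r>2L}\sum_{k+i=r}\frac1{i!\,k!}=\frac{\eta_L}{M_L}.\qedhere
\]
\end{proof}

\subsection{The Multiscale Construction}\label{sec:hiding}

\begin{proof}[Proof of Proposition~\ref{prop:hiding}]
We compare both samples with a reference vector $N^*$, defined by
\[
N^*_e=\sum_{k\ge1}k\,N_{e,k},\qquad\text{where the $N_{e,k}$ are independent Poisson variables with means }x_eq_k.
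\]

\paragraph{Step 1: construction of $Z$.} Independently for each $e$, take a Poisson point process on $(0,1]$ with intensity $x_e\,dy/(2y)$. Let $Z_e$ be $x_e/2$ plus the sum of its points. That sum has mean $\int_0^1x_e\,dy/2=x_e/2$ and variance $\int_0^1x_ey\,dy/2=x_e/4$. This proves (2).

To generate the coordinate $e$ of $\Poi(Z)$, mark each point $y$ with an independent Poisson variable of mean $y$, add up the marks, and add an independent Poisson variable of mean $x_e/2$. By the marking theorem, the numbers of points with marks $k=1,2,\dots$ are independent Poisson variables with means $\frac{x_e}2\int_0^1g_k(y)\,dy$. Counting the extra variable together with $k=1$ changes these means to $x_eq_k$. So $\Poi(Z)$ has exactly the law of $N^*$.

\paragraph{Step 2: construction of $Y$.} Choose $J$ so large that $|x|\eta_J\le\kappa$. Place $\Poi(M_Jx)$ particles on $\Lambda$; several particles may share a location. For each $L\in\{2,\dots,J\}$, give each particle an independent \emph{level-$L$ coin} that succeeds with probability $M_{L-1}/M_L$. Let $\sP_L$ be the set of particles whose coins succeed at all levels above $L$. The count vector of $\sP_L$ has the law of $\Poi(M_Lx)$.

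Start with the set of active particles $\sA_J=\sP_J$. For $L=J,J-1,\dots,1$, do the following.
\begin{enumerate}
\item Let $\sB_L$ consist of the particles of $\sA_L$ whose location lies in some $T\in\cC$ such that every point of $T$ is occupied by a particle of $\sA_L$. Put $\sG_L=\sA_L\setminus\sB_L$.
\item Give each particle of $\sG_L$ an independent weight drawn from $\pi_L$.
\item If $L>1$, put $\sA_{L-1}=\sB_L\cap\sP_{L-1}$.
\end{enumerate}
The sets $\sG_1,\dots,\sG_J$ are disjoint. Let $Y_e$ be the total weight of their particles at $e$.

Suppose that some $T\in\cC$ lies in $\supp(Y)$. For each point of $T$, choose a particle of $\bigcup_L\sG_L$ located there. Let $L$ be the largest index such that $\sG_L$ contains a chosen particle. Since $\sA_1\subseteq\dots\subseteq\sA_J$, all the chosen particles lie in $\sA_L$. Then they all lie in $\sB_L$, a contradiction. This proves (1).

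Since $\sA_L\subseteq\sP_L$, Lemma~\ref{lem:hit} and \eqref{eq:scale} give
\begin{equation}\label{eq:bad}
\bE|\sB_L|\le t\cdot\cost(\cC,M_Lx)\le tM_L^t\kappa.
\end{equation}

\paragraph{Step 3: an ideal experiment.} The vector $\Poi(Y)$ is generated by letting each particle of $\sG_L$ emit an independent number with law $R_L$, and adding the emissions at each location. In the \emph{ideal experiment}, the particles of $\sG_L$ use the law $Q_L$ instead, and the particles of $\sB_1$ also emit independent numbers with law $Q_1$. All other particles emit $0$.

We claim that in the ideal experiment, given the locations and the coins of levels above $L$, the emissions of the particles in $\sA_L$ are independent with law $Q_L$. Note that this information determines $\sA_L$, $\sB_L$ and $\sG_L$. For $L=1$ the claim holds by definition. For $L>1$, the particles of $\sG_L$ emit independently with law $Q_L$, and independently of the other particles. By induction, given also the level-$L$ coins, the particles of $\sB_L$ with a successful coin emit independently with law $Q_{L-1}$, and the others emit $0$. Averaging over these coins, the particles of $\sB_L$ emit independently, and each emits $k\ge1$ with probability
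\[
\frac{M_{L-1}}{M_L}\cdot\frac{q_k}{M_{L-1}}=Q_L(k).
\]
This proves the claim.

Take $L=J$. The numbers of particles at $e$ that emit $k$ are then independent Poisson variables with means $M_Jx_e\cdot q_k/M_J=x_eq_k$. So the ideal experiment produces exactly the law of $N^*$.

\paragraph{Step 4: coupling.} Use the same particles and coins in both experiments, and couple the emissions of each particle optimally. By Lemma~\ref{lem:quadrature}, the outputs differ with probability at most
\[
\bE|\sB_1|+\sum_{L=1}^J\bE|\sG_L|\cdot\frac{\eta_L}{M_L}.
\]
We have $\bE|\sG_J|\le M_J|x|$, and $\sG_L\subseteq\sB_{L+1}$ for $L<J$. By \eqref{eq:bad} and the choice of $J$, the probability is at most $\beta_t\kappa$, where
\[
\beta_t=1+tM_1^t+t\sum_{L\ge1}M_{L+1}^t\,\eta_L.
\]
The series converges, because $M_L$ is a polynomial in $L$ and $\eta_L$ decays faster than exponentially. This proves (3).
\end{proof}

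\subsection{From Weights to Testers}

\begin{proof}[Proof of Theorem~\ref{thm:general}(3)]
Write $\Psi=\Psi(\cH)$ and $m=\sam(\cH,\varepsilon)$.

\paragraph{A trivial bound.} We first show that $m\ge1/(3\varepsilon)$. There are $h\in\cH$ and $f\notin\cH$ that differ at a single point $e$. Let $S$ be a minimal $f$-violation; it contains $e$. Let $\mu$ give mass $\varepsilon$ to each point of $S$, and put the remaining mass on a point other than $e$. Then $(f,\mu)$ is $\varepsilon$-far, and it cannot be told from $(h,\mu)$ unless $e$ is sampled. So $m\varepsilon\ge1/3$.

\paragraph{The hard weighting.} Let $\kappa=1/(20\beta_t)$. Choose a function $f$, an $f$-cover $\cC$ and a vector $x_0$ with $\cost(\cC,x_0)\le1$ and $\dist_f(x_0)\ge\Psi/2$. Lemma~\ref{lem:matching}, applied to $\kappa x_0$, gives a vector $x$ and a number $a$ with
\[
\cost(\cC,x)\le\kappa,\qquad a\ge\frac{\kappa\Psi}{2t},\qquad a\le\dist_f(x)\le|x|\le ta.
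\]
If $a<3200t$, then $\Psi=O(1)$ and the trivial bound suffices. So assume $a\ge3200t$.

We need a point $e_0$ on which to put the surplus probability. Let $\ell(e)=\sum_{T\in\cC:\,e\in T}x^{T\setminus\{e\}}$. Since $\sum_ex_e\ell(e)\le t\kappa$ and $|x|\ge t$, some $e_0$ has $\ell(e_0)\le\kappa<1$. In particular $\{e_0\}\notin\cC$. So $\cC'=\{T\setminus\{e_0\}\mid T\in\cC\}$ consists of nonempty sets, and $\cost(\cC',x)\le2\kappa$.

Apply Proposition~\ref{prop:hiding} to $\cC'$ and $x$, and put
\[
w=\frac a{20\varepsilon},\qquad Y'=Y+w1_{\{e_0\}},\qquad Z'=Z+w1_{\{e_0\}}.
\]
Adding the same independent variable to both samples does not increase their distance, so
\begin{equation}\label{eq:tv}
\dtv(\Poi(Y'),\Poi(Z'))\le2\beta_t\kappa=0.1.
\end{equation}

\paragraph{The two cases.} The support of $Y'$ contains no member of $\cC$, so it is consistent. Thus $f$-labeled samples from $Y'/|Y'|$ are also $h$-labeled samples for some $h\in\cH$.

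Next, $\dist_f(Z')\ge a/2$. By Chebyshev's inequality, $|Z|\le|x|+ta/8$ except with probability at most $16/(ta)\le0.01$. In that event, since $t\le2/(5\varepsilon)$,
\[
|Z'|\le\frac98ta+w\le\frac{0.45a}\varepsilon+\frac{0.05a}\varepsilon=\frac a{2\varepsilon},
\]
and so $(f,Z'/|Z'|)$ is $\varepsilon$-far.

\paragraph{Conclusion.} Suppose that $m\le w/2$. Given a count vector, reject if its sum is less than $m$. Otherwise list its points, with multiplicity, in random order, label them by $f$, and run the tester on the first $m$.

We have $w\ge ta/8\ge400$. By Chebyshev's inequality for the coordinate $e_0$, the sum is less than $m$ with probability at most $4/w\le0.01$. So this procedure accepts $\Poi(Y')$ with probability at least $2/3-0.01$, and accepts $\Poi(Z')$ with probability at most $1/3+0.01$. This contradicts \eqref{eq:tv}. Hence $m>a/(40\varepsilon)=\Omega(\Psi/\varepsilon)$.
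\end{proof}

\section{Testing Subgraph-Freeness}

\subsection{General Graphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The minimal $f$-violations of $\free$ are the copies of $H$ in $f^{-1}(1)$, so the class has rank $t$. A downward-closed family shatters exactly its own members, so its VC dimension is $\ex(n,H)$.

Definition~\ref{def:graph} is the case $f\equiv1$ of Definition~\ref{def:general}. Any other $f$ reduces to this case: set $x_e=0$ wherever $f(e)=0$, and add these edges to the cover as singletons. The distance is unchanged and the cost does not increase. Hence $\Psi(\free)=\Psi(n,H)$.

Theorem~\ref{thm:general} now gives everything except the first inequality of \eqref{eq:sandwich}. For that, take a graph attaining $\exo(n,H)$. It has exactly $M=\exo(n,H)/t$ copies of $H$, and they are edge-disjoint. Give its edges weight $M^{-1/t}$ and all other pairs weight $0$. Then $\sum_Sx^S=1$ and $\dist(x)=M^{1-1/t}$.
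\end{proof}

\subsection{From Hard Weightings to Unique Copies}

We now prove a partial converse to the first two inequalities of \eqref{eq:sandwich}. The letters $S$ and $E$ range over copies of $H$.

\begin{proposition}\label{prop:converse}
Let $H$ have $t\ge3$ edges. Let $b=n^2$, or let $H=C_4$ and $b=n^{3/2}$. There is a constant $C=C(t)$ such that if $\Psi(n,H)\ge Cb^{(t-2)/(t-1)}$, then
\[
\Psi(n,H)\le4\,\Gamma(n,H)\qquad\text{and}\qquad\Psi(n,H)^t=O\big(b^{t-2}\,\exo(n,H)\big).
\]
\end{proposition}

The proof has a cleaning step and a sampling step.

\begin{lemma}\label{lem:clean}
Under the hypotheses of Proposition~\ref{prop:converse}, with $C$ large enough, there are a weighting $x'$ and a number $\theta=\Omega(\Psi(n,H)/b)$ such that $\dist(x')\ge\Psi(n,H)/4$, all nonzero entries of $x'$ are at least $\theta$, and $\sum_S(x')^S\le1$.
\end{lemma}

\begin{proof}
Choose $x$ and a cover $\cC$ with $\cost(\cC,x)\le1$ and $D:=\dist(x)\ge\Psi(n,H)/2$. By \eqref{eq:sandwich} and $\ex(n,C_4)=O(n^{3/2})$, we have $D=O(b)$. So we may fix a constant $c\in(0,1/24]$ such that $\theta=cD/b\le1$. If $C$ is large enough, then
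\begin{equation}\label{eq:theta}
\theta^{-(t-2)}\le D/12,
\end{equation}
and also $D\ge24n$ in the case $b=n^{3/2}$.

Call an edge \emph{light} if $x_e<\theta$, and let $\sigma$ be the total weight of the light edges. We claim that $\sigma\le D/4$. For $b=n^2$ this holds because $\sigma\le\theta n^2=cD$.

Let $H=C_4$ and $b=n^{3/2}$. We use the standard supersaturation bound for squares. By convexity, a graph with $m\ge n^{3/2}$ edges has $W\ge m^2/n\ge n^2$ paths with two edges. Grouping them by their endpoints and using convexity again, it has at least $W^2/(4n^2)$ squares. So any $n$-vertex graph with $q$ squares has at most $2n^{3/2}+2nq^{1/4}$ edges.

Keep each light edge $e$ independently with probability $x_e/\theta$. Then delete one edge from each kept member of $\cC$ of size at most $3$. The expected number of deletions is at most $\theta^{-3}$. Every remaining square is itself a member of $\cC$, so the expected number of them is at most $\theta^{-4}$. By Jensen's inequality,
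\[
\sigma/\theta-\theta^{-3}\le2n^{3/2}+2n/\theta.
\]
Hence $\sigma\le\theta^{-2}+2cD+2n\le D/4$, as claimed.

In either case, obtain $x'$ from $x$ as follows. Set all light entries to $0$. For each $T\in\cC$ with $|T|\le t-1$ and no light edge, set one entry in $T$ to $0$. That entry is at most $x^T\theta^{-(|T|-1)}\le x^T\theta^{-(t-2)}$. By \eqref{eq:theta}, the total weight removed is at most $D/4+D/12$. So $\dist(x')\ge D/2$. Every copy of $H$ in $\supp(x')$ contains a member of $\cC$, which must have $t$ edges. The copy is therefore a member of $\cC$, and $\sum_S(x')^S\le1$.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $H$ have $t\ge2$ edges. Suppose that all nonzero entries of $x$ are at least $\theta>0$, and that $\sum_Sx^S\le1$. Then $\exo(n,H)=\Omega\big(\dist(x)^2\,\theta^{t-2}\big)$.
\end{lemma}

\begin{proof}
Take $(\lambda_E)$ and $a\ge\dist(x)/t$ from Lemma~\ref{lem:matching}. Then $\sum_{E\ni e}\lambda_E\le x_e$ for each $e$. In particular $\lambda_E\theta^{t-1}\le x^E$, and so $a\theta^{t-1}\le1$. Put
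\[
\gamma=\frac1{2(t+t^t)},\qquad\rho=\gamma a\theta^{t-2},
\]
so that $\rho\theta\le1$. Independently for each copy $E$, create a Poisson number of \emph{tokens} carrying $E$, with mean $\rho\lambda_E$. The expected number of tokens is $\rho a$. We count two kinds of conflicts.

The first kind is a pair of distinct tokens whose copies share an edge. If $e\in E$, then $\lambda_Ex_e\le x^E\theta^{2-t}$, because $\lambda_E$ is at most the weight of another edge of $E$. So the expected number of these conflicts is at most
\[
\rho^2\sum_e\Big(\sum_{E\ni e}\lambda_E\Big)^2\le\rho^2\sum_e\sum_{E\ni e}\lambda_Ex_e\le t\rho^2\theta^{2-t}.
\]

The second kind consists of a copy $S\subseteq\supp(x)$, a partition of $S$ into $j\ge2$ blocks, and $j$ distinct tokens whose copies contain the respective blocks. For a block $B$ we have $\sum_{E\supseteq B}\lambda_E\le\min_{e\in B}x_e\le x^B\theta^{1-|B|}$. So for fixed $S$ and a fixed partition, the expected number of conflicts is at most
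\[
x^S\rho^j\theta^{j-t}\le x^S\rho^2\theta^{2-t}.
\]
Each $S$ has at most $t^t$ partitions, so the expected total is at most $t^t\rho^2\theta^{2-t}$.

The expected number of all conflicts is thus at most $(t+t^t)\rho^2\theta^{2-t}=\rho a/2$. Delete one token from each conflict. For some outcome, at least $\rho a/2$ tokens remain, and their copies are edge-disjoint. Any other copy of $H$ in their union would give a conflict of the second kind. Hence $\exo(n,H)\ge\rho a/2=\gamma a^2\theta^{t-2}/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
The weighting in Lemma~\ref{lem:clean} shows that $\Gamma\ge\Psi/4$. Applying Lemma~\ref{lem:sample} to it gives $\exo(n,H)=\Omega(\Psi^2(\Psi/b)^{t-2})$.
\end{proof}

\subsection{Triangles, Squares and Cores}

\begin{proof}[Proof of Theorem~\ref{thm:three} for triangles and squares]
It is known that $\exo(n,C_3)\ge n^{2-o(1)}$ \cite{Beh46,RS78} and $\exo(n,C_4)\ge n^{3/2-o(1)}$ (\cite{TV15}; see \cite[Proposition 2.9]{Fei26}). By \eqref{eq:sandwich}, $\Psi(n,C_3)\ge n^{4/3-o(1)}$ and $\Psi(n,C_4)\ge n^{9/8-o(1)}$.

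Use $b=n^2$ for $C_3$ and $b=n^{3/2}$ for $C_4$. In both cases $b^{(t-2)/(t-1)}=n$, so Proposition~\ref{prop:converse} applies for large $n$. It gives $\Psi=\Theta(\Gamma)$ and the upper bounds in \eqref{eq:tri} and \eqref{eq:squ}. The rest follows from Theorem~\ref{thm:main}, since $\frac1{10}\le\frac2{5t}$ for $t\le4$.
\end{proof}

For cores we use a variant of the constructions of Ruzsa and Szemer\'edi \cite{RS78} and Alon \cite{Alo02}.

\begin{lemma}\label{lem:core}
If $H$ is a $2$-connected core with $v\ge3$ vertices, then $\exo(n,H)\ge n^2\exp(-O(\sqrt{\log n}))$.
\end{lemma}

\begin{proof}
A $2$-connected graph has an $st$-numbering \cite{LEC67}. That is, we may take $V(H)=[v]$ so that $\{1,v\}$ is an edge and every other vertex has both a smaller and a larger neighbor. Then every vertex lies on an increasing path from $1$ to $v$.

Let $N=\lfloor n/(v(v+1))\rfloor$. Behrend's construction (see \cite[Lemma 3.1]{Alo02}) gives a set $A\subseteq[N]$ of size $N\exp(-O(\sqrt{\log N}))$ in which $a_1+\dots+a_{v-1}=(v-1)a_v$ has only constant solutions. Take disjoint copies $V_1,\dots,V_v$ of $[(v+1)N]$. For each $(y,a)\in[N]\times A$, plant a copy of $H$ whose vertex $i$ is $y+ia\in V_i$. An edge determines $(y,a)$, so these $N|A|$ copies are edge-disjoint.

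Consider any embedding of $H$ in their union. Composing it with the projection $V_i\to i$ gives a homomorphism from $H$ to itself, which is an automorphism. So we may assume that the embedding sends $i$ to some $z_i\in V_i$. For each edge $\{i,j\}$ of $H$ we have $z_j-z_i=(j-i)a_{ij}$ with $a_{ij}\in A$. Summing along an increasing path from $1$ to $v$ gives $\sum(j-i)a_{ij}=(v-1)a_{1v}$, where the coefficients $j-i$ add up to $v-1$. Hence $a_{ij}=a_{1v}$ along the path. It follows that $z_i=z_1+(i-1)a_{1v}$ for all $i$, so the image is the planted copy containing $\{z_1,z_v\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cores}]
The lower bound on $\Gamma$ follows from Lemma~\ref{lem:core} and \eqref{eq:sandwich}. Since $2-\frac2t>\frac{2(t-2)}{t-1}$, Proposition~\ref{prop:converse} applies with $b=n^2$. It gives $\Psi=\Theta(\Gamma)$ and $\Psi^t=O(n^{2t-4}\exo(n,H))$.

Let $v=|V(H)|$. Fox \cite{Fox11} proved that an $n$-vertex graph with at most $\delta n^v$ copies of $H$ can be made $H$-free by deleting $\xi n^2$ edges, where $1/\delta$ is a tower of twos of height $O_H(\log(1/\xi))$. A graph attaining $\exo(n,H)$ has at most $n^2\le n^{v-1}$ copies, and needs $\exo(n,H)/t$ deletions. So $\exo(n,H)\le n^22^{-\Omega(\log^*n)}$, and the upper bound follows.
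\end{proof}

\begin{remark}\label{rem:paw}
Let $H$ be a triangle with a pendant edge, so $t=4$. If every edge of a graph lies in exactly one copy of $H$, then at most one edge leaves each triangle. So each copy has its own vertex of degree $2$, and $\exo(n,H)\le4n$. Proposition~\ref{prop:converse} then gives $\Psi(n,H)=O(n^{4/3})$.

Conversely, take a graph on $\lfloor n/2\rfloor$ vertices with $M=n^{2-o(1)}$ triangles, each edge lying in exactly one. Give its edges weight $M^{-1/3}$, and attach a pendant edge of weight $M^{2/3}$ to every vertex. The $M$ triangles, together with the singletons of weight $0$, form a cover of cost $1$, and the distance is at least $M^{2/3}$. Hence $\Psi(n,H)=n^{4/3-o(1)}$, while the two ends of \eqref{eq:sandwich} have orders $n^{3/4}$ and $n^{3/2}$.
\end{remark}

\section{Testing Bipartiteness}

Bipartiteness has unbounded rank, but here only the dependence on $\varepsilon$ was missing. A standard padding argument supplies it.

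\begin{proof}[Proof of Theorem~\ref{thm:three} for bipartiteness]
The bounds $\sam(\cG_n^{\mathrm{bip}},\varepsilon)=O(n/\varepsilon)$ and $\sam(\cG_n^{\mathrm{bip}},1/9)=\Omega(n)$ are in \cite[Theorem 1.5]{Fei26} and \cite[Theorem 4.6]{GR16}; see also \cite[Corollary 4.7]{Fei26}. Let $m=\sam(\cG_{n+1}^{\mathrm{bip}},\varepsilon)$.

Given $(f,\mu)$ on $n$ vertices, extend $f$ by zeros to $n+1$ vertices. Replace $\mu$ by the mixture that samples from $\mu$ with probability $9\varepsilon$, and otherwise returns $\{1,n+1\}$. Bipartite inputs stay bipartite, and $\frac19$-far inputs become $\varepsilon$-far. Except with probability $0.01$, simulating $m$ samples from the mixture takes at most $900\varepsilon m$ samples from $\mu$. A majority vote over a constant number of runs restores the success probability $2/3$. So $\sam(\cG_n^{\mathrm{bip}},1/9)=O(\varepsilon m+1)$, and $m=\Omega(n/\varepsilon)$.
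\end{proof}

\section{Open Problems}

By Theorem~\ref{thm:main}, what remains of the sample complexity of subgraph-freeness is the extremal problem of estimating $\Psi(n,H)$. The exponents of $\delta_3$ and $\delta_4$ in \eqref{eq:tri} and \eqref{eq:squ} do not match, because an extremal weighting may have many copies of $H$ sharing an edge or a diagonal.

\begin{problem}
Is $\Gamma(n,H)=\Theta(\exo(n,H)^{1-1/t})$ for $H=C_3$ and for $H=C_4$?
\end{problem}

For $C_6$, Theorem~\ref{thm:main} and the bound $\ex(n,C_6)=O(n^{4/3})$ give $\Psi(n,C_6)=O(n^{10/9})$.

\begin{problem}
Is $\Psi(n,C_6)=n^{10/9-o(1)}$? More generally, for which graphs $H$ does the upper bound in \eqref{eq:sandwich} have the right exponent?
\end{problem}

\end{document}
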